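\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Exact level-spacing statistics in a quasiperiodic tight-binding model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove random-matrix level statistics for a quasiperiodic tight-binding
model that contains no randomness. The Hamiltonian is defined explicitly on
the vertices of the Ammann-Beenker tiling. It is real and of finite range,
and its hopping elements take finitely many values. For rectangular patches
of $M$ rows, $M\ge3$ odd, and almost all large lengths, the joint distribution
of any number of consecutive spacings converges to that of the $M\times M$
circular orthogonal ensemble, in every energy window. As $M$ grows, the
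level-spacing distributions of all orders therefore tend to those of the
Gaussian orthogonal ensemble. We also determine the participation number of
every eigenstate away from the band edges. The hopping elements are chosen to
make the model solvable; the case of equal hopping along the tile edges
remains open.
\end{abstract}

\section{Introduction}

An electron in a quasicrystal moves in an environment that is perfectly
ordered but has no translation symmetry. Neither Bloch's theorem nor an
average over disorder is then available, and most of what is known about the
spectra of planar quasiperiodic tight-binding models comes from diagonalizing
finite patches.

One outcome of these computations is that the energy levels are correlated
like the eigenvalues of a large random matrix. This is hard to prove because
the structure offers so little to average over. A tiling is fixed by a few
parameters, whereas the usual proofs of random-matrix universality require
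many independent random variables. It is therefore natural to ask whether
quasiperiodic order can be shown to produce these correlations in any model
with short-range hopping. We show that it can.

\section{Energy-level statistics}

Let $P_n(s)$ be the distribution of the distance between a level and its
$(n+1)$th neighbour, in units of the mean spacing. After conflicting early
results \cite{BS,PJ}, Zhong et al.\ \cite{ZGRS} found that $P_0$ for equal
hopping on the Ammann-Beenker tiling agrees with the prediction
$P_0^{\rm GOE}$ of the Gaussian orthogonal ensemble (GOE) \cite{Mehta}.
Grimm, R\"omer, Schreiber and Zhong \cite{GRSZ} extended the agreement to
$P_1$, $P_2$ and $P_3$, and observed participation numbers growing as
$N^{\kappa}$, $\kappa\approx0.87$, with the number $N$ of sites. Spacing
ratios, which need no unfolding, confirm the GOE behaviour \cite{GR}. All
these results are numerical.

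The proofs of GOE statistics for short-range lattice models that we know of
rely on disorder. Valk\'o and Vir\'ag \cite{VV} and Sadel and Vir\'ag
\cite{SV} treated the weakly disordered Anderson model on long boxes, and Yang
and Yin \cite{YY} recently treated tori in three or more dimensions. Adhikari
and Lemm \cite{AL} proved universality for full matrices generated by the
doubling map from a random initial point. Ippoliti \cite{Ip} derived the ramp
of the form factor for a local many-body Hamiltonian, averaged over weak
disorder.

In this paper, we determine $P_n$ for every $n$ for one fixed, deterministic
Hamiltonian on the Ammann-Beenker vertices. The statistics are those of single
patches, and no parameter is tuned or chosen at random. To our knowledge, this
is the first proof of GOE spacing distributions for an explicit quasiperiodic
Hamiltonian of finite range. Our hopping elements differ from those of
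\cite{GRSZ}, and our patches are long rectangles, as in \cite{VV,SV}.

Several ingredients are borrowed. The Hamiltonian is built from a directed
network of the kind used by Chalker and Dohmen \cite{CD}; compare the
unidirectional graphs of \cite{AG} and the clock Hamiltonian of \cite{Ip}.
Reading off levels from the eigenphases of a unitary matrix is standard for
quantum graphs \cite{BW}. The strategy of proving equidistribution in a
compact group first, and letting its rank grow afterwards, is that of Katz and
Sarnak \cite{KS}. Fibonacci products of almost every pair of unitary matrices
are known to equidistribute \cite{PC}. That result says nothing about the
specific banded matrices of a short-range model, and the main step below is to
prove equidistribution for these. It uses the method of essential values
\cite{Sch} and an averaging argument of Furstenberg \cite{Fu}.

\section{The model}

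Put $\lambda=1+\sqrt2$ and $\cR=\mathbb Z[\sqrt2]$, and let $x\mapsto x^*$ be
the conjugation $\sqrt2\mapsto-\sqrt2$. The vertices of an Ammann-Beenker
tiling \cite{BG} are the points $(x,y)$ with $y\in\cR/\sqrt2$ and
$x\in y+\cR$ for which $u=x^*-\gamma_1$ and $v=y^*-\gamma_2$ satisfy
\begin{equation}
|u|<\lambda/2,\qquad |v|<\lambda/2,\qquad |u|+|v|<\lambda/\sqrt2 .
\label{window}
\end{equation}
The shift $\gamma$ is arbitrary, subject to the usual condition that no point
falls on the boundary of this octagon.

We use a standard fact three times. Let $a,b>0$ with $a^*b^*<0$. The points
$x_0+pa+qb$, $p,q\in\mathbb Z$, whose conjugates lie in a half-open interval of
length $|a^*-b^*|$ form a chain with gaps $a$ and $b$. Along the chain, the
conjugate advances by $a^*$ modulo this length. Indeed, exactly one point
qualifies for each value of $p+q$.

\emph{Rows.} The vertices lie on horizontal rows. Taking $a=1/\sqrt2$ and
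$b=1-1/\sqrt2$ shows that rows with $y\in\cR$ and $y\notin\cR$ alternate. We
number the rows consecutively by $j$, with $j$ even for $y\in\cR$.

\emph{Bonds.} By (\ref{window}), each row contains all $x\in y+\cR$ with
$|u|\le1/2$. Taking $a=\lambda$ and $b=2+\sqrt2$ shows that consecutive
vertices of a row are at most $2+\sqrt2$ apart. We join them by bonds directed
to the right.

\emph{Columns.} A column is a vertical line $x=c$ with $c\in\cR$ and
$\xi:=\lambda(c^*-\gamma_1)\in[-\frac12,\frac12)$. Taking $a=3+2\sqrt2$ and
$b=4+3\sqrt2$ shows that consecutive columns $c_t$ obey
\begin{equation}
\xi_{t+1}=\xi_t+\alpha \pmod 1,\qquad \alpha=\sqrt2-1 ,
\end{equation}
and that each row has a vertex strictly between $c_t$ and $c_{t+1}$. A column
passes through a vertex of every even row and of no odd row.

We colour the columns according to the inflation scale of $\xi$. The colour
$\nu(\xi)\in\{0,1,2,3\}$ is
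\begin{equation}
\nu(\xi)=m \bmod 4\qquad\text{for}\quad \lambda^{-m-1}<2|\xi|\le\lambda^{-m},
\end{equation}
with $\nu(0)=0$.

Fix an angle $\theta$ with $\theta/\pi$ irrational, for instance
$\cos\theta=3/5$. Define an operator $T$ by $T|p\rangle=|p'\rangle$ for every
bond $p\to p'$, except at the following \emph{gates}. A gate acts on the two
bonds $p\to p'$ in row $j$ and $q\to q'$ in row $j+1$ that cross a given
vertical line, and sets
\begin{equation}
T|p\rangle=\cos\theta\,|p'\rangle+\sin\theta\,|q'\rangle,\qquad
T|q\rangle=-\sin\theta\,|p'\rangle+\cos\theta\,|q'\rangle .
\end{equation}
Gates are placed
\begin{itemize}
\item immediately to the left of each column of colour 1, for all even $j$;
\item immediately to the left of each column of colour 2, for all odd $j$;
\item immediately to the right of each column of colour 3, for all even $j$.
\end{itemize}
No bond belongs to two gates, so $T$ is orthogonal. The Hamiltonian is
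\begin{equation}
H=T+T^{\T}.
\label{ham}
\end{equation}
Its nonzero hopping elements are $1$, $\cos\theta$ and $\pm\sin\theta$. Each
site has at most four neighbours, all at distance less than $7$. For each
parity of the row, the hopping element along a given vector is a function of
$(x^*,y^*)$ that is locally constant outside a closed null set. Thus $H$ is
quasiperiodic in the usual cut-and-project sense.

A \emph{patch} consists of the $N$ vertices with $c_0\le x<c_L$ in $M$
consecutive rows. We use free boundary conditions, with the convention that a
gate not entirely contained in the patch is replaced by its two plain bonds.
The restriction of $T$ is a nilpotent contraction, so the eigenvalues lie in
$(-2,2)$. We write them as $E_i=2\cos k_i$ with
$0<k_1\le\dots\le k_N<\pi$. The $k_i$ will turn out to be asymptotically
uniformly distributed, so the unfolded spacings are
\begin{equation}
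s_i=N(k_{i+1}-k_i)/\pi .
\end{equation}

Dyson's circular orthogonal ensemble ${\rm COE}(M)$ consists of the matrices
$W^{\T}W$ with $W$ Haar distributed in $U(M)$ \cite{Dy}. For any $W\in U(M)$,
list the eigenphases of $W^{\T}W$ as $\varphi_j\ge\varphi_{j+1}$,
$j\in\mathbb Z$, with $\varphi_{j+M}=\varphi_j-2\pi$. For a function $f$ on
$\mathbb R^{n+1}$, put
\begin{equation}
\sigma_j=\frac{M}{2\pi}(\varphi_j-\varphi_{j+1}),\qquad
F(W)=\frac1M\sum_{j=1}^M f(\sigma_j,\dots,\sigma_{j+n}).
\label{F}
\end{equation}
Let $\langle f\rangle_M$ be the Haar average of $F$.

\begin{theorem}\label{main}
Fix $\gamma$, $\theta$, the column $c_0$, and any $M$ consecutive rows, with
$M\ge3$ odd. There is a set $\mathcal L\subset\mathbb N$ of density one with
the following property. For every $n\ge0$, every bounded continuous $f$ on
$\mathbb R^{n+1}$ and every interval $I\subset[0,\pi]$ of positive length,
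\begin{equation}
\lim_{L\to\infty,\ L\in\mathcal L}\
\frac{1}{\#\{i:k_i\in I\}}\sum_{k_i\in I}f(s_i,\dots,s_{i+n})
=\langle f\rangle_M .
\end{equation}
\end{theorem}

Terms with $i+n\ge N$ are omitted. In particular, the empirical distribution
of $s_i+\dots+s_{i+n}$ tends to the spacing distribution $P_n^{(M)}$ of
${\rm COE}(M)$. It is classical that $P_n^{(M)}\to P_n^{\rm GOE}$ as
$M\to\infty$ \cite{Dy,Mehta}; see \cite{BFM} for the corrections, which are of
order $M^{-2}$. Writing $P_n^{M,L}$ for the empirical distribution of a patch,
we obtain, in the sense of weak convergence,
\begin{equation}
\lim_{\substack{M\to\infty\\ M\text{ odd}}}\ \,
\lim_{\substack{L\to\infty\\ L\in\mathcal L}}P_n^{M,L}=P_n^{\rm GOE}
\qquad\text{for every }n\ge0 .
\label{goe}
\end{equation}
By a diagonal choice, (\ref{goe}) also holds for all $n$ along a single
sequence of rectangles that grow in both directions. The next three sections
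prove Theorem~\ref{main}.

\section{Transfer matrices}

In each row, add to the patch one auxiliary site at each end, attached by a
plain bond. From now on, $T$ denotes the resulting operator. It maps the left
auxiliary sites and the patch orthogonally onto the patch and the right
auxiliary sites, and it annihilates the latter. It is nilpotent, because it
strictly increases $x$. For $a\in\mathbb C^M$, placed on the left auxiliary
sites, and $0<k<\pi$, define the waves
\begin{equation}
\psi_a^{\pm}=(1-e^{\pm ik}T)^{-1}a .
\end{equation}
The wave $\psi_a^+$ gains a factor $e^{ik}$ at each site and is rotated at each
gate. Its values on the right auxiliary sites are $W_L(k)a$, with $W_L(k)$
unitary. Since $T$ is real, those of $\psi_a^-$ are $\overline{W_L(k)}\,a$.

\begin{lemma}\label{secular}
The map $a\mapsto\psi_a^+-\psi_a^-$ is an isomorphism from the kernel of
$W_L(k)^{\T}W_L(k)-1$ onto the eigenspace of the patch at $E=2\cos k$. Every
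real eigenvector has the form $\operatorname{Im}\psi_a^+$ with $a$ real.
\end{lemma}

\begin{proof}
Consider the $N$ equations $(T+T^{\T}-E)\psi=0$ at the sites of the patch, for
the $N+2M$ values of $\psi$. They are linearly independent. For if $\chi$ is
supported in the patch and $(T+T^{\T}-E)\chi=0$ at all $N+2M$ sites, applying
$T$ gives $(1-ET+T^2)\chi=0$, and $\chi=0$ by nilpotency. The solution space
therefore has dimension $2M$.

On the patch, $T\psi_a^\pm=e^{\mp ik}\psi_a^\pm$ and
$T^{\T}\psi_a^\pm=e^{\pm ik}\psi_a^\pm$, so $\psi_a^++\psi_b^-$ is a solution.
Suppose it vanishes identically. Applying $T$ shows that
$e^{-ik}\psi_a^++e^{ik}\psi_b^-$ vanishes on the right auxiliary sites too.
As $\sin k\ne0$, this forces $W_La=0$, hence $a=b=0$. So we have found all
solutions.

Eigenvectors are the solutions that vanish on the auxiliary sites. This means
$b=-a$ and $W_La=\overline{W_L}\,a$, that is, $W_L^{\T}W_La=a$. Complex
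conjugation of the eigenvector replaces $a$ by $-\bar a$, which gives the last
claim.
\end{proof}

We now factorize $W_L$. Let $E_{ij}$ be the matrix units and
$J_j=E_{j+1,j}-E_{j,j+1}$. Let $X_{\rm e}$ and $X_{\rm o}$ be the sums of the
$J_j$ over even and odd $j$, with both rows in the patch. Let $B$ be diagonal,
with entries $e^{ik}$ on even rows and $1$ on odd rows; it accounts for the
vertices on a column. Put
\begin{equation}
G_0=1,\qquad G_1=e^{\theta X_{\rm e}},\qquad G_2=e^{\theta X_{\rm o}},\qquad
G_3=B^{-1}e^{\theta X_{\rm e}}B .
\end{equation}
The passage from just before column $t$ to just before column $t+1$ is
described by $g(\xi_t)$, where
\begin{equation}
g(\xi)=D(\xi)\,G_{\nu(\xi)},\qquad D(\xi)={\rm diag}\big(e^{ikd_j(\xi)}\big),
\label{cocycle}
\end{equation}
and $d_j(\xi_t)$ counts the vertices of row $j$ with $c_t\le x<c_{t+1}$. There
are finitely many candidates for $x-c_t$, and by (\ref{window}) each occurs for
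$\xi_t$ in an interval. So $D$ is a step function with finitely many jumps.
Write $g_t(\xi)=g(\xi+(t-1)\alpha)\cdots g(\xi+\alpha)g(\xi)$. The gates at
$c_0$ are switched off, and hence
\begin{equation}
W_L(k)=e^{ik}\,g_L(\xi_0)\,G_{\nu(\xi_0)}^{-1}.
\label{W}
\end{equation}

\begin{lemma}\label{dense}
Let $M\ge3$ be odd and $k\in(0,\pi)$. Then $G_1,G_2,G_3$ generate a dense
subgroup of $SU(M)$. If $k'\in(0,\pi)$ and $k'\ne k$, the three pairs
$(G_\nu(k),G_\nu(k'))$ generate a dense subgroup of $SU(M)\times SU(M)$.
\end{lemma}

\begin{proof}
Let $\fg$ be the Lie algebra of the closure of the first group. The matrices
$X_{\rm e}$ and $X_{\rm o}$ have eigenvalues $0,\pm i$, and $\theta/\pi$ is
irrational. So $\fg$ contains $X_{\rm e}$, $X_{\rm o}$ and
\begin{equation}
B^{-1}X_{\rm e}B=\cos k\,X_{\rm e}+i\sin k\,Y ,
\label{twist}
\end{equation}
where $Y\ne0$ is real, symmetric, traceless and independent of $k$.

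Relabel the rows $1,\dots,M$. In some order, $X_{\rm e}$ and $X_{\rm o}$ are
$X'=J_1+J_3+\dots+J_{M-2}$ and $X''=J_2+J_4+\dots+J_{M-1}$. Conjugating $X'$ by
$e^{\pi X''}={\rm diag}(1,-1,\dots,-1)$ changes the sign of $J_1$ only, so
$J_1\in\fg$. Suppose $J_1,\dots,J_j\in\fg$ with $j<M-1$. Conjugation by
$e^{\pi J_j}$ changes the signs of $J_{j-1}$ and $J_{j+1}$ only, where $J_0=0$.
Applied to $X'$ or $X''$, it gives $J_{j-1}+J_{j+1}\in\fg$. By induction $\fg$
contains all $J_j$, and thus $\mathfrak{so}(M)$.

We have $\mathfrak{su}(M)=\mathfrak{so}(M)\oplus\mathfrak p$, where
$\mathfrak p$ consists of $i$ times the real symmetric traceless matrices and
is irreducible under $SO(M)$. By (\ref{twist}), $iY\in\fg$. Hence
$\fg=\mathfrak{su}(M)$.

For the pairs, the same argument shows that the Lie algebra $\fg_2$ contains
the diagonal copy of $\mathfrak{so}(M)$ and projects onto both factors. As
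$\dim\mathfrak p>\dim\mathfrak{so}(M)$, the $SO(M)$-module $\fg_2$ splits into
its parts in $\mathfrak{so}(M)^2$ and in $\mathfrak p^2$. By (\ref{twist}), it
therefore contains $(\cos k\,X_{\rm e},\cos k'X_{\rm e})$. Since
$\cos k\ne\cos k'$, it contains $(X_{\rm e},0)$. The set
$\{Z:(Z,0)\in\fg_2\}$ is thus a nonzero ideal of the simple algebra
$\mathfrak{su}(M)$, and so is all of it. The claim follows.
\end{proof}

\section{Ergodicity of the transfer matrices}

Dense generation does not by itself imply equidistribution, because the
factors in $g_t$ occur in a rigid order. Here the colouring enters. At every
scale it produces long, frequently repeated stretches of the strip that differ
only in the colour of one column.

The next lemma concerns general $d\times d$ matrices of the form
(\ref{cocycle}), on the circle $\mathbb T=\mathbb R/\mathbb Z$.

\begin{lemma}\label{ergodic}
Let $D:\mathbb T\to U(d)$ be a step function with finitely many jumps. Let
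$G_0=1,G_1,G_2,G_3\in U(d)$ have no common nonzero fixed vector, and put
$g(\xi)=D(\xi)G_{\nu(\xi)}$. Let $h:\mathbb T\to\mathbb C^d$ be bounded, with
at most countably many discontinuities. Then, uniformly in $\xi$,
\begin{equation}
A_L(\xi):=\frac1L\sum_{t=0}^{L-1}g_t(\xi)^{-1}h(\xi+t\alpha)\longrightarrow0 .
\end{equation}
If the data satisfy these assumptions for each $k$ in a compact set, and are
continuous in $k$ uniformly in $\xi$, the convergence is also uniform in $k$.
\end{lemma}

\begin{proof}
We first show that any $w\in L^2(\mathbb T,\mathbb C^d)$ with
\begin{equation}
w(\xi+\alpha)=g(\xi)w(\xi)\quad\text{almost everywhere}
\label{inv}
\end{equation}
vanishes. The rotation is ergodic, so $|w|$ is constant. Assume that $|w|=1$.

Take $r$ large and put $\delta=\lambda^{-r}/2$, $\Delta=(0,\delta)$ and
$\ell=\lfloor1/(100\delta)\rfloor$. A nonzero $z\in\cR$ satisfies
$|zz^*|\ge1$. If $z=t\alpha-p$ with integers $t\ne0$ and $p$, and
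$|z|\le\frac12$, then $|z^*|=|z-2\sqrt2\,t|\le4|t|$. Therefore
\begin{equation}
{\rm dist}(t\alpha,\mathbb Z)\ge1/(4|t|).
\label{dio}
\end{equation}
In particular, the intervals $\Delta+t\alpha$, $|t|\le\ell$, are disjoint.

The colour is constant on each of them except $\Delta$ itself. Indeed, it
jumps only at $\beta=0$ and $\beta=\pm\lambda^{-m}/2$, $m\ge0$. Suppose that
$z=\beta-t\alpha-p\in(0,\delta)$ with $0<|t|\le\ell$. By (\ref{dio}),
$|\beta|\ge24\delta$. So $\beta\neq0$ and
$|\beta^*|=1/(4|\beta|)\le1/(96\delta)$. For small $\delta$ it follows that
\[
|z^*|=|z+\beta^*-\beta+2\sqrt2\,t|
\le1+\frac1{96\delta}+\frac3{100\delta}<\frac1{4\delta}.
\]
This contradicts $|zz^*|\ge\frac14$, which holds because $2z\in\cR$ is
nonzero.

Let $D$ have $K$ jumps. Each lies in at most one of the disjoint intervals, so
translating them back marks at most $K$ points of $\Delta$. Among the $K+1$
intervals $(\lambda^{-4i-4}\delta,\lambda^{-4i}\delta)$, $0\le i\le K$, choose
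one without a marked point and call it $\Delta'$. It consists of four
intervals $\Delta_0,\dots,\Delta_3$ of colours $0,\dots,3$. Each has length at
least $b\delta$, where $b>0$ depends only on $K$. On $\Delta'$, the functions
$D(\xi)$ and $g(\xi+t\alpha)$, $0<|t|\le\ell$, are constant. By (\ref{inv}),
there are thus unitary matrices $U_{\pm t}$, independent of $\xi\in\Delta'$,
with
\[
w(\xi-t\alpha)=U_{-t}\,w(\xi),\qquad
w(\xi+t\alpha)=U_t\,G_{\nu(\xi)}w(\xi),\qquad1\le t\le\ell .
\]
Put $\omega(\delta)=\sup_{|\tau|\le\delta}\|w(\cdot+\tau)-w\|_{L^2}^2$, which
tends to zero with $\delta$. Using disjointness, we get
\begin{align*}
&\ell\iint_{\Delta'\times\Delta'}\Big(|w(\xi)-w(\eta)|^2
+|G_{\nu(\xi)}w(\xi)-G_{\nu(\eta)}w(\eta)|^2\Big)\,d\xi\,d\eta\\
&\qquad=\sum_{0<|t|\le\ell}\ \iint_{(\Delta'+t\alpha)^2}
|w(\xi)-w(\eta)|^2\,d\xi\,d\eta\ \le\ 2\delta\,\omega(\delta).
\end{align*}
Restrict the first integral to $\xi\in\Delta_0$ and $\eta\in\Delta_\nu$, and
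use
\[
|G_\nu w(\xi)-w(\xi)|\le|w(\xi)-w(\eta)|+|G_\nu w(\eta)-w(\xi)| .
\]
The mean of $|G_\nu w-w|^2$ over $\Delta_0$ is then at most
$4\omega(\delta)/(b^2\ell\delta)$, which tends to zero as $r\to\infty$. But
$\sum_\nu|G_\nu e-e|^2$ has a positive minimum over unit vectors $e$, because
there is no common fixed vector. This contradiction shows that $w=0$.

The unitary operator $w\mapsto g^{-1}w(\cdot+\alpha)$ on $L^2$ thus has no
nonzero fixed vector. By von Neumann's ergodic theorem, $A_m\to0$ in $L^2$ as
$m\to\infty$. For fixed $m$, the identity
$g_{t+i}(\xi)=g_i(\xi+t\alpha)g_t(\xi)$ gives
\begin{equation}
|A_L(\xi)|\le\frac1L\sum_{t=0}^{L-1}|A_m(\xi+t\alpha)|+\frac{2m}{L}\sup|h| .
\label{block}
\end{equation}
The function $|A_m|$ is Riemann integrable. By Weyl's theorem, the right-hand
side tends to $\int|A_m|$ uniformly in $\xi$, and this limit is small for large
$m$. Finally, for fixed $m$, $A_m$ is continuous in $k$ uniformly in $\xi$. So
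(\ref{block}) gives a small bound on a neighbourhood of each $k$, and
compactness completes the proof.
\end{proof}

As a first consequence, a wave samples the unit sphere of $\mathbb C^M$
uniformly on its way along the strip. Let $\mu$ be the uniform probability
measure on that sphere.

\begin{lemma}\label{sample}
Let $p(\zeta)$ be a polynomial in $\zeta$ and $\bar\zeta$. As $L\to\infty$,
\begin{equation}
\frac1N\sum_{x\,\in\,{\rm patch}}p\big(\psi_a^+(x)\big)\longrightarrow
\bar p:=\int p(z_1)\,d\mu(z),
\end{equation}
uniformly for $|a|=1$ and for $k$ in compact subsets of $(0,\pi)$.
\end{lemma}

\begin{proof}
For $t\ge1$, the vector of amplitudes arriving at column $t$ is
$z=g_t(\xi_0)a'$, where $a'=e^{ik}G_{\nu(\xi_0)}^{-1}a$ is a unit vector. Each
value of $\psi_a^+$ between $c_t$ (included) and $c_{t+1}$ is a component of
$Uz$, for a unitary $U$ determined by the site, $k$, $\nu(\xi_t)$ and the
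$d_j(\xi_t)$. The sum of $p(\psi_a^+)-\bar p$ over these sites is therefore
$h_{\xi_t}(z)$, where $h_\xi$ is a polynomial of degree at most $\deg p$ and of
mean zero on the sphere.

The restrictions of such polynomials to the sphere form a finite-dimensional
space, with the unitary representation $\rho(U)h=h\circ U^{-1}$. Since $SU(M)$
acts transitively on the sphere, it fixes no nonzero element. By
Lemma~\ref{dense}, neither do $\rho(G_1),\rho(G_2),\rho(G_3)$ jointly. Now
$h_{\xi_t}(g_ta')=(\rho(g_t)^{-1}h_{\xi_t})(a')$, so Lemma~\ref{ergodic}
applied to $\rho(g)$ shows that the sum over $t$ is $o(L)$, uniformly in $a$
and $k$. The sites before $c_1$ contribute $O(1)$, and $N\ge L$.
\end{proof}

\section{Higher level-spacing distributions}

We can now prove Theorem~\ref{main}. First let $I$ be a compact interval in
$(0,\pi)$. Error terms refer to $L\to\infty$ at fixed $M$ and $n$, and are
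uniform on a neighbourhood of $I$.

The matrix $W=W_L(k)$ is an ordered product of the scalar $e^{ik}$, of
$k$-independent rotations, and of one factor $\exp(ikE_{jj})$ for each site of
row $j$. Differentiating, we find that the Hermitian matrix
$Q=-iW^{-1}\partial_kW$ satisfies
\[
\langle a,Qa\rangle=|a|^2+\sum_{x\,\in\,{\rm patch}}|\psi_a^+(x)|^2 .
\]
Lemma~\ref{sample} with $p=|\zeta|^2$ gives $\|Q-N/M\|=o(N)$. For $S=W^{\T}W$
it follows that
\[
-iS^{-1}\partial_kS=S^{-1}Q^{\T}S+Q=2N/M+o(N).
\]
Choose the ordered eigenphases $\varphi_j(k)$ of $S$ to be continuous in $k$.
They are piecewise analytic, and first-order perturbation theory yields
\begin{equation}
\varphi_j'(k)=\frac{2N}{M}\,\big(1+o(1)\big).
\label{speed}
\end{equation}
So all eigenphases move at asymptotically the same speed.

By Lemma~\ref{secular}, the $k_j$ near $I$ are the zeros of the increasing
functions $\varphi_j$, counted with multiplicity. After a shift of the labels,
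$\varphi_j(k_j)=0$. From (\ref{speed}) and $\varphi_{i+M}=\varphi_i-2\pi$ we
get $k_{i+M}-k_i=\pi M(1+o(1))/N$. For $k\in[k_i,k_{i+M}]$ and
$i\le j\le i+M+n$, equation (\ref{speed}) also gives
\[
\frac{M}{2\pi}\,\varphi_j(k)=\frac N\pi(k-k_j)+o(1).
\]
Hence $s_j=\sigma_j(k)+o(1)$ for $i\le j<i+M+n$. All $\sigma_j$ lie in $[0,M]$,
and $f$ is uniformly continuous on bounded sets. Therefore
\[
\sum_{j=i}^{i+M-1}f(s_j,\dots,s_{j+n})
=\frac N\pi\int_{k_i}^{k_{i+M}}F(W_L(k))\,dk+o(1).
\]
Adding up consecutive blocks of $M$ levels, we obtain
\begin{equation}
\frac1N\sum_{k_i\in I}f(s_i,\dots,s_{i+n})
=\frac1\pi\int_IF(W_L(k))\,dk+o(1).
\label{integral}
\end{equation}
For $f=1$, this says that $I$ contains $N|I|/\pi+o(N)$ levels, which justifies
the unfolding.

It remains to show that the integral is self-averaging. The function $F$ is
continuous and unchanged when $W$ is multiplied by a phase, so it is a function
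on $PU(M)=U(M)/U(1)$. Fix $k\ne k'$, and let $\rho$ be a nontrivial irreducible
representation of $PU(M)\times PU(M)$. By Lemma~\ref{dense}, the matrices
$\rho(G_\nu(k),G_\nu(k'))$ have no common nonzero fixed vector.
Lemma~\ref{ergodic} with constant $h$, together with (\ref{W}), then gives
\[
\lim_{X\to\infty}\frac1X\sum_{L=1}^X\rho\big(W_L(k),W_L(k')\big)=0 .
\]
By the Peter-Weyl theorem, the sequence $(W_L(k),W_L(k'))$, $L=1,2,\dots$, is
equidistributed in $PU(M)\times PU(M)$.

Put $F_0=F-\langle f\rangle_M$ and $Z_L=\int_IF_0(W_L(k))\,dk$. Then
\begin{equation}
\frac1X\sum_{L=1}^X|Z_L|^2=\iint_{I\times I}\frac1X\sum_{L=1}^X
F_0(W_L(k))\,\overline{F_0(W_L(k'))}\,dk\,dk' .
\end{equation}
The integrand is bounded and tends to zero for $k\ne k'$, so the left-hand side
tends to zero. Hence $Z_L\to0$ along a set of density one.

By the usual diagonal argument, one set $\mathcal L$ of density one serves for
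countably many choices of $(n,f,I)$. We take all $n$, a countable dense set of
continuous functions on $[0,M+1]^{n+1}$, and all compact intervals in $(0,\pi)$
with rational endpoints. With (\ref{integral}), this proves the theorem for
these choices. The general case follows by approximation, because $f$ is
bounded and the fraction of levels outside $[\varepsilon,\pi-\varepsilon]$
tends to $2\varepsilon/\pi$.\qed

\medskip
The limit is explicit already for narrow strips. For $M=3$, the three gaps
$2\pi\sigma_j/3$ have a joint density proportional to
$\prod_j\sin(\pi\sigma_j/3)$, and one integration gives
\begin{equation}
P_0^{(3)}(s)=\tfrac49\sin u\,\big[(\pi-u)\cos u+\sin u\big],
\qquad u=\pi s/3,\quad0\le s\le3 .
\end{equation}
Theorem~\ref{main} also covers the spacing ratios studied in \cite{GR}. Away
from the band edges, unfolding changes the ratio of two consecutive spacings by
a factor $1+o(1)$, and the COE spacings are almost surely positive. So the
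ratios of the raw energy spacings follow ${\rm COE}(M)$ as well.

\section{Scaling of the participation numbers}

The eigenstates can be described without excluding any lengths. As in
\cite{GRSZ}, the participation number of a normalized eigenstate $\psi$ is
$P(N,E)=1/\sum_x|\psi(x)|^4$.

\begin{theorem}\label{states}
Fix the data of Theorem~\ref{main}, an integer $q\ge1$ and $\varepsilon>0$. As
$L\to\infty$, uniformly over all real normalized eigenstates with
$|E|\le2-\varepsilon$,
\begin{equation}
N^{q-1}\sum_x\psi(x)^{2q}\longrightarrow
\frac{(2q-1)!!\,M^q}{M(M+1)\cdots(M+q-1)} .
\label{moments}
\end{equation}
In particular, $P(N,E)/N\to(M+1)/(3M)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{secular}, $\psi$ is a real multiple of
$\operatorname{Im}\psi_a^+$ with $|a|=1$. Lemma~\ref{sample} shows that
$N^{-1}\sum_x(\operatorname{Im}\psi_a^+(x))^{2q}$ tends, uniformly, to the
$2q$th moment of a coordinate on the unit sphere of $\mathbb R^{2M}$. This
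moment is
\[
m_q=\frac{(2q-1)!!}{2^q\,M(M+1)\cdots(M+q-1)} .
\]
The left-hand side of (\ref{moments}) therefore tends to $m_q/m_1^q$.
\end{proof}

For large $M$, the moments (\ref{moments}) become the Gaussian ones,
$(2q-1)!!$. This is the Porter-Thomas law that holds for GOE eigenvectors.
Since $P(N,E)\le N$ and few levels lie near the band edges, the energy-averaged
participation number is also asymptotic to $N(M+1)/(3M)$. The exponent $\kappa$
thus equals one for our model.

\section{Conclusions}

For an explicit quasiperiodic Hamiltonian on the Ammann-Beenker vertices, we
have proved the behaviour that was observed numerically in \cite{GRSZ} for the
first four spacing distributions, and we have done so for all orders. At finite
width the statistics are exactly those of the circular orthogonal ensemble.
They depend neither on the energy window, nor on the shift $\gamma$ or the
position of the patch, nor on the angle $\theta$, which may be arbitrarily
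small.

The result is also insensitive to further changes of the hopping elements. We
may add gates with arbitrary fixed angles between the columns, on bonds not yet
used and according to any local rule. This only replaces $D$ by another unitary
step function built from phase factors and real rotations, and the proofs apply
unchanged. Likewise, columns with $m$ below any fixed bound may be given colour
$0$, so the coloured gates can be made arbitrarily sparse.

The theorems do not settle the equal-hopping model of \cite{GRSZ}. Our proof
needs the form (\ref{ham}), which excludes backscattering in the bulk. It needs
the colouring, which is quasiperiodic but not determined by a bounded
neighbourhood in the tiling. It also takes the length to infinity before the
width. Moreover, our eigenstates are extended, so the coexistence of GOE
statistics with multifractal states suggested in \cite{GRSZ} is not decided
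here.

\end{document}
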